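\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ls}{\lesssim}
\newcommand{\la}{\lessapprox}
\newcommand{\rd}{\partial}
\newcommand{\nab}{\nabla}
\newcommand{\lam}{\lambda}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\tphi}{\tilde\phi}
\newcommand{\tpsi}{\tilde\psi}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Momentum bounds in a bounded planar domain]{Global momentum bounds for the relativistic Vlasov-Maxwell system in a bounded planar domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

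\begin{document}

\begin{abstract}
We study the two dimensional relativistic Vlasov-Maxwell system in an arbitrary smooth bounded domain whose wall is perfectly conducting and reflects particles specularly. In the whole plane, Glassey-Schaeffer proved that no particle reaches infinite momentum in finite time. We prove that this remains true in the presence of the wall. For data of any size and without symmetry, we construct global, energy conserving weak solutions which propagate compact momentum support and all momentum moments, with bounds that grow polynomially in time. Following an idea of Luk-Strain, we combine moment bounds with a space-time estimate for waves. The latter is a new Strichartz type estimate for the Lorentz force along curves in the domain. Uniqueness is not addressed.
\end{abstract}

\maketitle

\section{Introduction}

The relativistic Vlasov-Maxwell system is the basic kinetic model of a hot plasma in which collisions can be neglected. We study it here in two dimensions, for a plasma enclosed by a metal wall. Let $\Omega\subset\R^2$ be a bounded connected open set with $C^\infty$ boundary and outward unit normal $\nu$. The unknowns are the particle density $f(t,x,p)\geq 0$, the electric field $E(t,x)\in\R^2$ and the magnetic field $B(t,x)\in\R$, where $x\in\Omega$ and $p\in\R^2$. They solve
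\begin{gather}
\rd_t f+v\cdot\nab_x f+(E-Bv^\perp)\cdot\nab_p f=0,\label{vlasov}\\
\rd_t E=-\nab^\perp B-j,\qquad \rd_t B=-\curl E,\qquad \dv E=\rho.\label{maxwell}
\end{gather}
Here $a^\perp=(-a_2,a_1)$, $\curl E=\rd_1E_2-\rd_2E_1$, and
$$p_0=\sqrt{1+|p|^2},\qquad v=\frac p{p_0},\qquad \rho=\int_{\R^2}f\,dp,\qquad j=\int_{\R^2}vf\,dp.$$
On $\rd\Omega$ we impose the perfect conductor and specular reflection conditions
\begin{equation}\label{bc}
\nu^\perp\cdot E=0,\qquad f(t,x,p)=f(t,x,p-2(p\cdot\nu)\nu).
\end{equation}
Writing $K=E-Bv^\perp$ for the Lorentz force, the characteristics of \eqref{vlasov} solve
\begin{equation}\label{char}
\dot X=\frac{V}{\sqrt{1+|V|^2}},\qquad \dot V=K(t,X,V)
\end{equation}
inside $\Omega$, and $V$ is reflected whenever $X$ meets the wall.

Since the work of Glassey-Strauss \cite{GSt}, the central question in the large data theory has been whether particles can be accelerated to infinite momentum in finite time. In the plane without a wall they cannot. We recall the result informally, as we shall not use it.

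\begin{theorem}[Glassey-Schaeffer \cite{GS}, Luk-Strain \cite{LS}]\label{thm.plane}
Let $\Omega=\R^2$ and let the data be regular with finite energy. If $f_0$ has compact momentum support, then there is a global classical solution, and its momentum support is bounded on bounded time intervals \cite{GS}. If $f_0$ only decays at a sufficiently high polynomial rate in $p$, then the solution is still global and its moments remain finite \cite{LS}.
\end{theorem}

In the whole of $\R^3$, global regularity for large data has recently been obtained by Wang under cylindrical symmetry (see \cite{Wang}), and without symmetry in the preprint \cite{OA}.

Much less is known when there is a boundary. Guo \cite{Guo93} extended the weak solutions of DiPerna-Lions \cite{DL} to three dimensional domains; see also Weber \cite{Weber}. For these solutions no moment beyond the energy is controlled. Guo \cite{Guo95} also showed that singularities can form at the wall, even on a half line, so that global classical solutions are not to be expected in general. Stronger results have been proved in special situations: for magnetically confined plasmas in an interval \cite{NNS} or, under rotational symmetry, in an annulus \cite{JSW}; for short times in a half space \cite{CK}; and near steady states in a half space \cite{JK}. The stability of equilibria of \eqref{vlasov}-\eqref{bc} in a disk is studied in \cite{NS}. To our knowledge, it has remained open whether momenta stay bounded for large data without symmetry in any bounded domain of dimension at least two.

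The proofs of Theorem \ref{thm.plane} rest on the explicit fundamental solution of the wave equation. In a domain no such formula is available. Moreover, a curved wall focuses waves and weakens their dispersion \cite{ILP}, and particles radiate each time they are reflected. In this paper we show that momenta nevertheless remain bounded, in every smooth bounded planar domain.

\subsection{Notation}
We write $F=(E,B)$ and $\Box=\rd_t^2-\Delta$. The symbol $\rd$ stands for any of $\rd_t,\rd_1,\rd_2$. The norm and inner product of $L^2_x$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. For functions of $(t,x,p)$, the sign $\int$ without a domain means integration over $\Omega\times\R^2$, and $\iint$ means integration over $(0,T)\times\Omega\times\R^2$. We set $\Gamma=(0,T)\times\rd\Omega\times\R^2$.

The constant in $A\ls A'$ may depend on $\Omega$, on the data, and \emph{polynomially} on $T$. When a frequency $\lam\geq1$ is present, $A\la A'$ means that $A\ls_\epsilon\lam^\epsilon A'$ for every $\epsilon>0$. For a continuous field $F$ we define the seminorm
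$$\cN(F)=\sup_X\Big(\int_0^T\big|(E-B\dot X^\perp)(t,X(t))\big|^2dt\Big)^{\frac12},$$
where the supremum is over all Lipschitz curves $X:[0,T]\to\overline\Omega$ with $|\dot X|\leq1$.

\subsection{Main results}
We consider data $(f_0,F_0)$ such that, for some $A<\infty$ and $N_0>5$,
\begin{equation}\label{data}
0\leq f_0\leq Ap_0^{-N_0},\quad F_0\in H^1(\Omega),\quad \dv E_0=\int_{\R^2}f_0\,dp,\quad \nu^\perp\cdot E_0|_{\rd\Omega}=0.
\end{equation}
By a weak solution we mean a pair $(f,F)$, with $f\geq 0$ bounded, $\rho$ locally bounded in time with values in $L^\infty$, and $F\in C([0,\infty);L^2)$, which has the following two properties. First, $\dv E=\rho$ and $F$ is given by Duhamel's formula for the Maxwell group with perfect conductor conditions (see Section \ref{sec.group}). Second,
\begin{equation}\label{weak}
\int_0^\infty\!\!\int f\,(\rd_t\Phi+v\cdot\nab_x\Phi+K\cdot\nab_p\Phi)\,dt+\int f_0\Phi(0)=0
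\end{equation}
for all $\Phi\in C^1_c([0,\infty)\times\overline\Omega\times\R^2)$ which obey the reflection condition in \eqref{bc}.

\begin{theorem}\label{thm.main}
For all data satisfying \eqref{data}, the system \eqref{vlasov}-\eqref{bc} has a global weak solution with the following properties. There is a function $R(t)=C(1+t)^k$, with $C$ and $k$ depending only on $\Omega$ and the data, such that:
\begin{enumerate}
\item If $g:\R\to[0,\infty)$ is non-increasing and $f_0\leq g(p_0)$, then $f(t)\leq g(p_0-R(t))$. In particular, if $f_0$ vanishes for $p_0>P$, then $f(t)$ vanishes for $p_0>P+R(t)$.
\item For every $N\geq0$ we have $\int p_0^Nf(t)\leq\int(p_0+R(t))^Nf_0$.
\item $F\in L^\infty([0,T];H^s(\Omega))$ for all $s<\frac23$ and $T<\infty$.
\item The energy $\frac12\|F(t)\|^2+\int p_0f(t)$ is constant.
\end{enumerate}
\end{theorem}

The underlying estimate also holds for every solution whose fields are regular.

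\begin{theorem}\label{thm.apriori}
Let $(f,F)$ be a solution on $[0,T_*)$ with data satisfying \eqref{data}. Assume that $F\in C^1([0,T_*)\times\overline\Omega)$ and that $f$ is constant along the characteristics. Then $\cN(F)\leq C(1+T)^k$ for all $T<T_*$, where $C$ and $k$ depend only on $\Omega$ and the data. Moreover, (1) and (2) hold on $[0,T_*)$.
\end{theorem}

\begin{remark}
The domain need not be convex or simply connected. There is no confining field, and the plasma may touch the wall at any angle. An absorbing wall is also allowed; see Remark \ref{rem.abs}.
\end{remark}

\begin{remark}
We do not prove that the solution in Theorem \ref{thm.main} is unique. What is settled here is the boundedness of the momenta and the propagation of moments.
\end{remark}

\subsection{Strategy of proof}
The guiding idea is that of Luk-Strain \cite{LS}. One does not try to bound the field pointwise. Instead, a time integrated norm of the field controls the moments of $f$, and the moments control that norm through a Strichartz estimate. Our norm is
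$$Y\approx 1+\sup_{\text{characteristics}}\Big(\int_0^T|K|^2dt\Big)^{\frac12},$$
and we shall prove that $Y\ls Y^{199/200}$.

\subsubsection{Moment bounds}
As in \cite{LP,LS}, we differentiate moments in time and interpolate with the conserved quantities. We find that the moment of order $\frac12$ is $\ls1$ and the moment of order $3$ is $\ls Y^2$, even if each particle is counted with the largest energy it ever attains. The flux of particles at the wall obeys a similar bound.

\subsubsection{Strichartz estimates}
Our estimates will give the field almost $\frac23$ of a derivative in $L^2$. This is not enough for Strichartz estimates with values in $L^\infty_x$, which cost at least $\frac34$ of a derivative already in the plane. We show that $\cN$ costs only slightly more than $\frac58$ of a derivative.

The gain comes from the null structure of the Lorentz force: a plane wave exerts little force on a particle that travels with it. This is the structure behind the good field components in \cite{GS,LS}, and integration along characteristics was exploited in \cite{KS,Pallard}. Near the wall we extend waves by reflection, as in \cite{BSS}. We then use a Rellich identity, which shows that waves can stay close to the wall only if they are nearly tangent to it.

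\subsubsection{Decomposition of the field}
Particles are slower than light, so they are not resonant with waves. This fact underlies the Glassey-Strauss representation \cite{GSt} and the smoothing effect of \cite{BGP}. We use it in dual form, by testing the current against a free wave and inverting the transport operator on that wave with a compactly supported kernel. This needs no fundamental solution. The radiation emitted at the wall appears as a boundary term, and it gains almost $\frac23$ of a derivative. This matches the loss of $\frac13$ of a derivative in Tataru's trace theorem \cite{Tataru}, although we do not use that theorem.

\subsection{Outline of the paper}
Section \ref{sec.cons} introduces an approximate system and its conservation laws. Sections \ref{sec.str} and \ref{sec.mom} contain the Strichartz estimates and the moment estimates. In Section \ref{sec.dec} we decompose the field, and in Section \ref{sec.glob} we prove the main theorems.

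\section{Conservation laws}\label{sec.cons}

\subsection{The Maxwell group}\label{sec.group}
The operator $\cA F=(-\nab^\perp B,-\curl E)$, with the boundary condition $\nu^\perp\cdot E=0$, is skew-adjoint on $L^2(\Omega;\R^3)$. Let $U(t)=e^{t\cA}$. No energy flows through the wall, so $U(t)$ propagates supports with speed at most one. Every $F\in L^2$ has an orthogonal Hodge decomposition
\begin{equation}\label{hodge}
F=(\nab\varphi,0)+F^{\rm h}+(-\nab^\perp\phi,b).
\end{equation}
Here $\varphi\in H^1_0$ solves $\Delta\varphi=\dv E$, the field $F^{\rm h}$ lies in a fixed finite dimensional space of smooth fields, and $\phi\in H^1$ and $b\in L^2$ have mean zero. The group fixes the first two terms. On the third it acts by $\rd_t\phi=b$, $\rd_tb=\Delta_N\phi$, where $\Delta_N$ is the Neumann Laplacian.

Fix $\beta\in C_c^\infty((\frac12,2))$ with $0\leq\beta\leq1$ and $\sum_{\lam\in2^{\mathbb Z}}\beta(s/\lam)=1$ for $s>0$. Let $P_\lam=\beta(|\cA|/\lam)$, and let $\cH_\lam$ be the spectral subspace of $|\cA|$ for $[\lam/2,2\lam]$. The last term in \eqref{hodge} is $\sum_\lam P_\lam F$. Elliptic regularity and the Gagliardo-Nirenberg inequality give, for $H\in\cH_\lam$,
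\begin{equation}\label{bern}
\|H\|_{H^m}\ls_m\lam^m\|H\|,\qquad \|H\|_{L^\infty}+\lam^{-1}\|\nab H\|_{L^\infty}\ls\lam\|H\|.
\end{equation}

For $\delta\geq0$, let $\cJ=\cJ_\delta$ act on \eqref{hodge} by applying the Dirichlet heat semigroup $e^{\delta\Delta_D}$ to $\varphi$, applying $e^{\delta\Delta_N}$ to $\phi$ and $b$, and fixing $F^{\rm h}$. This is a self-adjoint contraction which commutes with $U(t)$ and $P_\lam$. For $\delta>0$ it maps $L^2$, and by duality and the semigroup property also $L^1$, into $C^\infty(\overline\Omega)$.

\subsection{The characteristics}
Suppose that the particles are driven by a field in $C([0,T];C^1(\overline\Omega))$. We use the following classical facts; see for instance \cite{BP}. For almost every initial point $z=(x,p)$, the characteristic exists on $[0,T]$ and has finitely many impacts on the wall, all transversal, at times $t_i$. The flow preserves Lebesgue measure. The density $f$, defined by transporting $f_0$, has a trace on $\Gamma$ which obeys \eqref{bc}, and for $g\geq0$,
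\begin{equation}\label{impact}
\int f_0(z)\sum_ig(t_i,X(t_i),V(t_i-))\,dz=\int_\Gamma g\,f\,(v\cdot\nu)_+.
\end{equation}
(The vector field in \eqref{char} is divergence free, and reflection preserves the flux measure $|v\cdot\nu|$. This measure is finite on bounded sets of momenta, which bounds the mean number of impacts.) Hence, if $\Phi$ is $C^1$ and bounded together with its first derivatives,
\begin{equation}\label{green}
\Big[\int f\Phi\Big]_{t=a}^{t=b}=\int_a^b\!\!\int f(\rd_t\Phi+v\cdot\nab_x\Phi+K\cdot\nab_p\Phi)\,dt-\int_{\Gamma\cap\{a<t<b\}}f\,\Phi\,v\cdot\nu.
\end{equation}

\subsection{The approximate system}
Given $\delta,h>0$, we require that
\begin{equation}\label{approx}
F(t)=U(t)\cJ F_0-\int_0^tU(t-s)\cJ(j(s),0)\,ds\quad\mbox{for }t\geq0,
\end{equation}
that $F(t)=F(0)$ for $t<0$, and that $f$ be transported by the delayed force
\begin{equation}\label{delay}
K(t,x,p)=(E-Bv^\perp)(t-h,x).
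\end{equation}

\begin{proposition}\label{prop.cons}
For each $\delta\in(0,1]$ there is $h\in(0,\delta]$ such that \eqref{approx}-\eqref{delay} has a global solution with $F\in C([0,\infty);C^1(\overline\Omega))$ and $h\|F(0)\|_{L^\infty}^2\leq1$. For $t\leq1/\delta$ it obeys, uniformly in $\delta$,
\begin{equation}\label{cons}
0\leq f\leq A,\qquad \|F(t)\|^2+\int p_0f(t)\ls1,\qquad \dv E=e^{\delta\Delta_D}\rho.
\end{equation}
\end{proposition}

\begin{proof}
Because of the delay, we can solve successively on $[0,h]$, $[h,2h]$, and so on. Mass is conserved, so $\|j\|_{L^1}\leq\int f_0$. Thus \eqref{approx} gives $\|\rd_tF\|_{L^\infty}\leq C_\delta(1+t)$, with $C_\delta$ independent of $h$. The last identity in \eqref{cons} follows from $\rd_t\rho+\dv j=0$. Reflections do not change $p_0$, and therefore
$$\Big|\frac d{dt}\Big(\frac12\|\cJ^{-\frac12}F\|^2+\int p_0f\Big)\Big|=\big|\langle j(t),E(t-h)-E(t)\rangle\big|\leq C_\delta'(1+t)h.$$
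Since $\|F\|\leq\|\cJ^{-1/2}F\|$ and $\|\cJ^{-1/2}F(0)\|\leq\|F_0\|$, it remains to take $h$ small.
\end{proof}

From now on, $(f,F)$ is either one of these approximate solutions, with $T\leq1/\delta$, or a solution as in Theorem \ref{thm.apriori}, with $T<T_*$. In the second case \eqref{approx}-\eqref{cons} hold with $\delta=h=0$. No implicit constant will depend on $\delta$ or $h$. We define the finite quantity
\begin{equation}\label{Y.def}
Y=1+\esssup_z\Big(\int_0^T|K(t,X(t),V(t))|^2dt\Big)^{\frac12}.
\end{equation}
Shifting the curves in time by $h$, we see that
\begin{equation}\label{Y.N}
Y\leq3+\cN(F).
\end{equation}

\section{Strichartz estimates}\label{sec.str}

Throughout, $\lam\geq\lam_0$, where $\lam_0$ is large depending on $\Omega$. If $H\in\cH_\lam$ and $\|H\|\leq1$, then $U(t)H=(-\nab^\perp\phi,\rd_t\phi)$ with $\Box\phi=0$ and $\rd_\nu\phi=0$. Let $\cW_\lam$ be the set of these $\phi$. Up to a constant factor, $\cW_\lam$ is preserved by $\lam^{-1}\rd_t$ and by $\lam^2\Delta_N^{-1}$. Also $\|\phi(t)\|_{H^m}\ls_m\lam^{m-1}$ for $m\geq0$. The Lorentz force of such a wave is $-(\nab\phi+v\,\rd_t\phi)^\perp$.

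\subsection{Free waves near the wall}
Let $r$ be the signed distance to $\rd\Omega$, positive outside, and let $\Sigma_d=\{|r|<d\}$. Fix $r_*\in(0,1)$ such that normal coordinates are smooth on $\Sigma_{2r_*}$. Let $n$ be a smooth compactly supported vector field equal to $\nab r$ on $\Sigma_{r_*}$, and put $\rd_n=n\cdot\nab$. Let $x^*=x-2r(x)n(x)$ be the reflection across the wall, and take $\zeta\in C_c^\infty(\Sigma_{r_*})$ with $\zeta\geq0$ and $\zeta=1$ on $\Sigma_{r_*/2}$. We extend $\phi\in\cW_\lam$ to $\R^2$ by
$$\tphi(t,x)=\zeta(x)\phi(t,x^*)\quad\mbox{for }x\notin\Omega,\qquad\mbox{and we set }G=\Box\tphi.$$
By the Neumann condition, $\tphi$ is $C^2$ with locally Lipschitz second derivatives. The function $G$ vanishes in $\Omega$. At points of $\rd\Omega$ the differential of $x\mapsto x^*$ is an isometry. Hence
\begin{equation}\label{G}
G=a^{ik}\rd_i\rd_k\tphi+b^i\rd_i\tphi\quad\mbox{in }\Sigma_{r_*/2}\setminus\Omega,\qquad a^{ik}=O(r),
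\end{equation}
with coefficients that are smooth up to $\rd\Omega$.

\begin{lemma}\label{lem.wall}
Let $\phi\in\cW_\lam$. Then
\begin{equation}\label{ext}
\|\tphi(t)\|_{H^s(\R^2)}\ls\lam^{s-1}\quad\mbox{for }-1\leq s\leq3.
\end{equation}
If $\lam^{-2/3}\leq d\leq r_*/8$, then, with norms in $L^2((-1,T+1)\times\Sigma_d)$,
\begin{gather}
\|\rd^m\rd_n\tphi\|\la\lam^md^{\frac12}\quad\mbox{for }m=0,1,2,\label{rellich}\\
\|G\|\ls\lam d,\qquad\|\nab G\|\ls\lam^2d,\qquad\|\rd_nG\|\la\lam^2d^{\frac32}.\label{G.bd}
\end{gather}
\end{lemma}

\begin{proof}
The bound \eqref{ext} is clear for $s=3$. The adjoint of the extension operator maps $H^1(\R^2)$ to $H^1(\Omega)$, so $\|\tphi\|_{H^{-1}}\ls\|\nab\Delta_N^{-1}\phi\|\ls\lam^{-2}$. Interpolation gives \eqref{ext}.

Let $\varsigma$ be a smooth, odd, non-decreasing function with $\varsigma(s)=s$ for $|s|\leq2$, which is constant for $s\geq3$. The vector field $Z=\zeta\,\varsigma(r/d)\,n$ vanishes on $\rd\Omega$. Multiplying $\Box\phi=0$ by $M\phi=Z\cdot\nab\phi+\frac12(\dv Z)\phi$, we get
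$$\frac d{dt}\int_\Omega\rd_t\phi\,M\phi=-\int_\Omega\rd_iZ_k\,\rd_i\phi\,\rd_k\phi+\frac14\int_\Omega\phi^2\Delta\dv Z-\frac14\int_{\rd\Omega}\phi^2\,\rd_\nu\dv Z.$$
We have $\rd_iZ_k=d^{-1}\varsigma'(r/d)n_in_k+O(1)$ and $\|M\phi\|\ls1$. The second term on the right is $O(d^{-3}\lam^{-2})=O(1)$. On $\rd\Omega$ we have $\rd_\nu\dv Z=O(d^{-1})$, and $\|\phi\|^2_{L^2(\rd\Omega)}\ls\|\phi\|\|\phi\|_{H^1}\ls\lam^{-1}$, so the third term is also $O(1)$. Integrating in time,
$$\int_{-1}^{T+1}\!\!\int_{\Omega\cap\Sigma_{2d}}|\rd_n\phi|^2\ls d.$$
Let $u$ be $\rd_n\phi$ multiplied by a smooth function of $r/d$ which equals $1$ on $\Sigma_d$ and vanishes outside $\Sigma_{2d}$. Then $\|u\|_{L^2_tL^2(\Omega)}\ls d^{1/2}$, and $\|u\|_{L^2_tH^l(\Omega)}\ls_l\lam^l$ for all $l$. Interpolating with $l$ large gives $\|u\|_{L^2_tH^m(\Omega)}\la\lam^md^{1/2}$. For time derivatives we apply this to $\lam^{-1}\rd_t\phi$ and $\lam^{-2}\rd_t^2\phi$. Since $\rd_n\tphi(x)=-(\rd_n\phi)(x^*)$ for $x\in\Sigma_d\setminus\Omega$, we obtain \eqref{rellich}.

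Finally, \eqref{G.bd} follows from \eqref{G}, \eqref{ext} and \eqref{rellich}. For the last bound, note that $\|\rd_nG\|\la d\cdot\lam^2d^{1/2}+\lam$ and that $\lam\leq\lam^2d^{3/2}$.
\end{proof}

We shall also need the following standard consequence of finite propagation speed.

\begin{lemma}\label{lem.mult}
Let $m$ range over a bounded set of smooth functions supported in $\{\frac12\leq|s|\leq2\}$. Then $m(-i\cA/\lam)$ has norm $\la1$ on $L^\infty$ and on $L^1$. In particular, this holds for $\cJ P_\lam$, uniformly in $\delta$.
\end{lemma}

\begin{proof}
By duality it suffices to treat $L^\infty$. Let $\|H\|_{L^\infty}\leq1$, fix $x\in\Omega$ and put $\ell=\lam^{-1+\epsilon}$. By \eqref{bern}, the part of $H$ in the ball $B(x,\ell)$ contributes $O(\lam\ell)=O(\lam^\epsilon)$. Let $u$ be the image of the remaining part. We have $m(-i\cA/\lam)=\frac1{2\pi}\int\hat m(\tau)U(\tau/\lam)\,d\tau$, and only $|\tau|\geq\lam^\epsilon/2$ contributes to $u$ in $B(x,\ell/2)$. So $\|u\|_{L^2(\Omega\cap B(x,\ell/2))}\ls_\epsilon\lam^{-2}$. Also $\|\nab u\|_{L^\infty}\ls\lam^2$ by \eqref{bern}. Comparing $u(x)$ with its mean over $\Omega\cap B(x,\lam^{-2})$, we get $|u(x)|\ls_\epsilon1$.
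\end{proof}

\subsection{The Lorentz force along a curve}
We begin with an estimate in the plane, which improves when the wave varies slowly in one direction.

\begin{lemma}\label{lem.flat}
Let $e$ be a unit vector and $1\leq\mu\leq\lam$. Let $\psi\in C^2_c(\R\times\R^2)$ be supported in a time interval of length $d$, and suppose that $g=\Box\psi$ is Lipschitz. If $X:\R\to\R^2$ is Lipschitz with $|\dot X|\leq1$, then, with norms in $L^2(\R\times\R^2)$,
$$\int_\R\big|(\nab\psi+\dot X\rd_t\psi)(t,X(t))\big|^2dt\la d\mu\big(\|g\|^2+\lam^{-2}\|\nab g\|^2+\mu^{-2}\|e\cdot\nab g\|^2\big).$$
\end{lemma}

\begin{proof}
After mollifying in $x$, we may assume that $g$ is smooth in $x$. By Duhamel's formula and the Minkowski and Cauchy-Schwarz inequalities, it suffices to prove the estimate, without the factor $d$ and with norms in $L^2(\R^2)$, for $\psi=|D|^{-1}\sin((t-s)|D|)g$ and $g=g(x)$. For $\omega\in\mathbb S^1$ put $h_\omega(u)=\int_0^\infty\hat g(\varrho\omega)e^{i\varrho u}\varrho\,d\varrho$. Then
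$$\nab\psi+\dot X\rd_t\psi=\frac1{8\pi^2}\sum_\pm\pm\int_{\mathbb S^1}(\omega\pm\dot X)\,h_\omega\big(X\cdot\omega\pm(t-s)\big)\,d\omega.$$
The argument of $h_\omega$ is monotone in $t$, and its derivative has modulus $1\pm\dot X\cdot\omega\geq\frac12|\omega\pm\dot X|^2$. Changing variables, the $L^2_t$ norm of the left hand side is $\ls\int\|h_\omega\|_{L^2}\,d\omega$.

Let $m(\omega)=\mu/\lam+|e\cdot\omega|$, so that $\int m^{-1}d\omega\ls\log(2\lam)$. By the Cauchy-Schwarz inequality and Plancherel's theorem,
$$\Big(\int\|h_\omega\|_{L^2}\,d\omega\Big)^2\ls\log(2\lam)\int_{\R^2}\Big(\frac\mu\lam|\xi|+|e\cdot\xi|\Big)|\hat g|^2d\xi.$$
The weight is at most $\mu(1+\lam^{-2}|\xi|^2+\mu^{-2}|e\cdot\xi|^2)$.
\end{proof}

\begin{theorem}[Strichartz estimate for the Lorentz force]\label{thm.str}
For $H\in\cH_\lam$ we have
$$\cN(U(t)H)\la\lam^{\frac58}\|H\|.$$
\end{theorem}

\begin{proof}
Let $\phi\in\cW_\lam$, and let $X$ be a curve as in the definition of $\cN$. Let $d$ range over the numbers $2^i\lam^{-1/2}\leq r_*/24$, $i\geq0$. Assign to each time $t$ the largest such $d$ which does not exceed the distance from $X(t)$ to the wall, or $d=\lam^{-1/2}$ if there is none. Let $S_d$ be the set of times assigned to $d$. There are $O(\log\lam)$ values of $d$, so it is enough to prove that
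\begin{equation}\label{Sd}
\int_{S_d}|\nab\phi+\dot X\rd_t\phi|^2(t,X(t))\,dt\la\lam d^{-\frac12},
\end{equation}
because $\lam d^{-1/2}\leq\lam^{5/4}$.

Divide the time axis into intervals of length $d/4$. In each interval $I_k$ that meets $S_d$, pick $t_k\in I_k\cap S_d$. Let $\chi_k$ be a smooth cutoff at scale $d$ which equals $1$ where $|t-t_k|,|x-X(t_k)|\leq d/3$, and is supported where $|t-t_k|,|x-X(t_k)|<d/2$. Then $\chi_k=1$ near $(t,X(t))$ for $t\in I_k$, and the supports have bounded overlap. Put
$$g_k=\Box(\chi_k\tphi)=\chi_kG+2(\rd_t\chi_k\rd_t\tphi-\nab\chi_k\cdot\nab\tphi)+(\Box\chi_k)\tphi.$$
The term $\chi_kG$ vanishes unless $d=\lam^{-1/2}$. In that case $\lam d=d^{-1}$. Hence \eqref{ext} and \eqref{G.bd} give
\begin{equation}\label{gk1}
\sum_k\big(\|g_k\|^2+\lam^{-2}\|\nab g_k\|^2\big)\ls d^{-2}.
\end{equation}
Set $\mu=\lam d^{1/2}$. We claim that, for suitable unit vectors $e_k$,
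\begin{equation}\label{gk2}
\sum_k\mu^{-2}\|e_k\cdot\nab g_k\|^2\la d^{-2}.
\end{equation}

For the largest value of $d$ we have $\mu\approx\lam$, and \eqref{gk2} follows from \eqref{gk1}. For the other values, all the $\chi_k$ are supported in $\Sigma_{3d}$, and we take $e_k=n(X(t_k))$. Then $|e_k-n|\ls d$ on the support of $\chi_k$, so by \eqref{gk1} we may replace $e_k\cdot\nab$ by $\rd_n$. We now estimate the terms of $\rd_ng_k$ in $\ell^2_kL^2_{t,x}$.
\begin{itemize}
\item The terms of size $d^{-1}|\rd_n\rd\tphi|$ are $\la\lam d^{-1/2}$, by \eqref{rellich}.
\item The term $\chi_k\rd_nG$ is $\la\lam^2d^{3/2}$, by \eqref{G.bd}. It is present only when $d=\lam^{-1/2}$, and then $\lam^2d^{3/2}=\lam d^{-1/2}$.
\item The remaining terms are $\ls d^{-2}\leq\lam$.
\end{itemize}
Since $\lam d^{-1/2}=\mu/d$, this proves \eqref{gk2}.

Apply Lemma \ref{lem.flat} to each $\chi_k\tphi$ and sum in $k$. The left hand side of \eqref{Sd} is then $\la d\mu\cdot d^{-2}=\lam d^{-1/2}$.
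\end{proof}

The estimate extends to waves with a source by the Rademacher-Menshov argument; compare the logarithmic interpolation in \cite{HHK}.

\begin{proposition}\label{prop.var}
Let $W:[0,T]\to\cH_\lam$ satisfy $\|W(b)-W(a)\|^2\leq\Theta(b)-\Theta(a)$ for $a\leq b$, where $\Theta$ is continuous and $\Theta(0)=0$. Then
$$\cN(U(t)W(t))\la\lam^{\frac58}\big(\|W(0)\|+\Theta(T)^{\frac12}\big).$$
\end{proposition}

\begin{proof}
For $l\geq0$ and $0\leq i<2^l$, let $t_{l,i}$ be the first time at which $\Theta=i2^{-l}\Theta(T)$. Let $W_l(t)=W(t_{l,i})$, where $t_{l,i}$ is the last of these times not exceeding $t$. Then $W_0=W(0)$. The step function $W_l-W_{l-1}$ takes at most $2^l$ values, each of squared norm at most $2^{-l}\Theta(T)$. Applying Theorem \ref{thm.str} to each value and adding the squares, we get $\cN(U(t)(W_l-W_{l-1}))\la\lam^{5/8}\Theta(T)^{1/2}$.

We sum this for $l\leq L$, where $2^L\approx\lam$. The remainder obeys $\|W-W_L\|^2\leq2^{-L}\Theta(T)$, so by \eqref{bern} it contributes $\ls\lam^{1/2}\Theta(T)^{1/2}$.
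\end{proof}

\section{Moment estimates}\label{sec.mom}

Since $f\leq A$, splitting the $p$ integral at an optimal radius gives the usual interpolation inequalities (see \cite[Section 4]{LS}):
\begin{equation}\label{interp}
\int_{\R^2}p_0^{-\frac12}f\,dp\ls\Big(\int_{\R^2}p_0f\,dp\Big)^{\frac12},\qquad \rho\ls\Big(\int_{\R^2}p_0^3f\,dp\Big)^{\frac25}.
\end{equation}
Along a characteristic, $p_0$ is continuous and $|\frac d{dt}p_0|\leq|K|$. Therefore
\begin{equation}\label{p0}
|p_0(t)-p_0(0)|\leq T^{\frac12}Y\quad\mbox{for }t\in[0,T].
\end{equation}

\begin{proposition}\label{prop.mom}
For $t\in[0,T]$ we have
\begin{gather}
\int p_0^3f(t)\ls Y^2,\qquad \int_{\R^2}\|f(t,\cdot,p)\|_{L^\infty_x}\,dp\ls Y^2,\label{m1}\\
\iint p_0^{\frac12}f|K|^2\ls Y^2,\qquad\iint p_0^3f|K|^2\ls Y^4,\label{m2}\\
\int_\Gamma p_0^3(v\cdot\nu)^2f\ls Y^2.\label{m3}
\end{gather}
\end{proposition}

\begin{proof}
The second bound in \eqref{m1} follows from \eqref{data} and \eqref{p0}.

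Let $\bar p(z)$ be the maximum of $p_0$ along the characteristic issued from $z$, and let $M_N=\int\bar p^Nf_0$. By \eqref{data} and \eqref{p0}, this is finite for $N\leq3$. The flow preserves measure, so
\begin{equation}\label{MN}
M_N\leq\int p_0^Nf_0+N\iint p_0^{N-1}f|K|,\qquad \iint p_0^Nf|K|^2\leq Y^2M_N.
\end{equation}
For $N=\frac12$, the Cauchy-Schwarz inequality in $x$, together with \eqref{interp} and \eqref{cons}, gives $M_{1/2}\ls1$. For $N=3$ we have
$$\iint p_0^2f|K|\leq\Big(\iint p_0f\Big)^{\frac12}\Big(\iint p_0^3f|K|^2\Big)^{\frac12}\ls YM_3^{\frac12}.$$
Hence $M_3\ls Y^2$ and $\iint p_0^2f|K|\ls Y^2$. With \eqref{MN}, this proves \eqref{m1} and \eqref{m2}.

For \eqref{m3}, follow the quantity $p_0^2\,p\cdot n(x)$ along a characteristic. Between impacts its derivative is $O(p_0^3+p_0^2|K|)$. At an impact it drops by $2p_0^3\,v\cdot\nu$. Thus
$$\sum_i(p_0^3\,v\cdot\nu)(t_i-)\ls\bar p^3+\int_0^Tp_0^2|K|\,dt.$$
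We integrate against $f_0$ and use \eqref{impact} and \eqref{bc}.
\end{proof}

\section{Decomposition of the electromagnetic field}\label{sec.dec}

The next proposition replaces the Glassey-Schaeffer representation. It splits each dyadic piece of the field into a part $Q$ that is carried along by the particles and a radiated part $U(t)W$. The length $w$ is a parameter which we shall choose later.

\begin{proposition}\label{prop.dec}
Let $\lam\geq\lam_0$ and $\lam^{-1}\leq w\leq\lam^{-2/3}$, and put $\vartheta=(\lam w)^{-1}$. Then
$$P_\lam F(t)=Q(t)+U(t)W(t),\qquad Q(t),W(t)\in\cH_\lam,$$
where
\begin{equation}\label{Q.bd}
\|Q(t)\|_{L^\infty}\la\min\big\{(Y/\vartheta)^{\frac12},\,Y^2w\big\},\quad\|Q(t)\|\la Y\lam^{-1},\quad\|W(0)\|\la\lam^{-1}.
\end{equation}
Moreover, $W$ satisfies the hypothesis of Proposition \ref{prop.var} with
\begin{equation}\label{Theta.bd}
\Theta(T)^{\frac12}\la Y\lam^{-\frac23}+\min\big\{Y^{\frac12}\vartheta^{\frac32},\,Y\vartheta^2\big\}+\lam^{-1}\min\big\{Y\vartheta^{-\frac54},\,Y^2\big\}.
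\end{equation}
\end{proposition}

The proof occupies the rest of this section. We write $w_0=\lam^{-2/3}$.

\subsection{Inverting the transport operator on a wave}
Let $\eta$ be a smooth radial function of integral one, supported in the unit disk. Let $k$ be the radial solution of $-\Delta k=\delta_0-\eta$ which is supported in the unit disk. Then $\nab k\in L^1$. Regarding the Fourier transforms as functions of $s=|\xi|$, we have $s^2\hat k=1-\hat\eta$ and
$$|\hat k|\ls(1+s)^{-2},\qquad|\hat k'|\ls(1+s)^{-3},\qquad|\hat\eta|\ls(1+s)^{-3}.$$
For $p\in\R^2$ let $\Lambda=(I-v\otimes v)^{1/2}$ and
$$\sigma^2=|\Lambda\xi|^2=|\xi|^2-(v\cdot\xi)^2=p_0^{-2}|\xi|^2+(v^\perp\cdot\xi)^2.$$
Let $\eta_p$ and $\kappa_p$ be the Fourier multipliers in $x$ with symbols $\hat\eta(w\sigma)$ and $i(v^\perp\cdot\xi)w^2\hat k(w\sigma)$. Since $\Lambda v^\perp=v^\perp$,
$$\kappa_pg(x)=w\int(v^\perp\cdot\nab k)(y)\,g(x-w\Lambda y)\,dy.$$
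Thus $\kappa_p$ is convolution with a measure of total variation $\ls w$, supported in the disk of radius $w$.

Take $H\in L^2$ with $\|H\|\leq1$, and write $U(t)\cJ P_\lam H=(-\nab^\perp\phi,\rd_t\phi)$ with $\phi\in\cW_\lam$. Define
$$\Phi=\kappa_p(\rd_t-v\cdot\nab)\tphi,\qquad\mathcal R=v^\perp\cdot\nab\,\eta_p\tphi,\qquad\mathcal S=\kappa_pG.$$
The function $\Phi$ is $C^1$ in $(t,x,p)$, and it is bounded together with its first derivatives. The operator $(\rd_t+v\cdot\nab)(\rd_t-v\cdot\nab)-\Box$ has symbol $-\sigma^2$. Therefore
\begin{equation}\label{identity}
v^\perp\cdot\nab\tphi=\mathcal R+\mathcal S-(\rd_t+v\cdot\nab)\Phi.
\end{equation}
We define $Q(t)\in\cH_\lam$ by duality, and then $W(t)$, through
$$\langle Q(t),U(t)H\rangle=\int f(t)\Phi(t),\qquad W(t)=U(-t)\big(P_\lam F(t)-Q(t)\big).$$
By \eqref{approx}, $\frac d{dt}\langle P_\lam F,U(t)H\rangle=-\int f\,v^\perp\cdot\nab\phi$. Using \eqref{identity} and \eqref{green}, we obtain
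\begin{equation}\label{increment}
\langle W(b)-W(a),H\rangle=-\int_a^b\!\!\int f(\mathcal R+\mathcal S+K\cdot\nab_p\Phi)\,dt+\int_{\Gamma\cap\{a<t<b\}}f\,\Phi\,v\cdot\nu.
\end{equation}

\subsection{Averaging in momentum}
For a weight $\varpi(p_0)$ we write
$$\|u\|_\varpi^2=\int_{\R^2}\int_{\R^2}|u(x,p)|^2\,dx\,\frac{dp}{\varpi(p_0)}.$$
We shall use $\varpi=p_0^{1/2}$, $\varpi=p_0^3$ and $\varpi_Y=p_0+Y^{-2}p_0^3$. By \eqref{cons} and \eqref{m1}, $\int\varpi_Yf\ls1$. For $g=g(x)$ we also put
$$\|g\|_*=\|(w_0^{-1}+|\xi|)^{-1}\hat g\|_{L^2_\xi}.$$

\begin{lemma}\label{lem.avg}
For each $t$,
\begin{gather}
\|\kappa_pg\|_{p_0^3}\la\|g\|_*+\lam^{-2}\|g\|,\label{a1}\\
\|\Phi\|_{p_0^3}\la\lam^{-1},\qquad\|\Phi\|_{\varpi_Y}\ls\lam^{-1}(Y/\vartheta)^{\frac12},\label{a2}\\
\|\nab_p\Phi\|_{p_0^3}\la\lam^{-1},\qquad\|\nab_p\Phi\|_{p_0^{1/2}}\ls\lam^{-1}\vartheta^{-\frac54},\label{a3}\\
\|\mathcal R\|_{p_0^3}\ls\vartheta^2,\qquad\|\mathcal R\|_{\varpi_Y}\ls Y^{\frac12}\vartheta^{\frac32}.\label{a4}
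\end{gather}
\end{lemma}

\begin{proof}
Let $\theta$ be the angle between $p$ and $\xi$, and set
$$\Xi=w^{-1}+|\xi|,\qquad\tau=(w\Xi)^{-1},\qquad q=\tau+p_0^{-1}+|\sin\theta|.$$
Since $\sigma\geq|\xi|\max\{p_0^{-1},|\sin\theta|\}$, we have $w^{-1}+\sigma\gtrsim\Xi q$. Also $|v^\perp\cdot\xi|\leq\sigma$ and $|\nab_pv|\ls p_0^{-1}$. Moreover,
$$|\nab_p(v\cdot\xi)|=p_0^{-1}|\xi-(v\cdot\xi)v|\leq p_0^{-1}\sigma,$$
so that $|\nab_p\sigma|\leq p_0^{-1}|\xi|$. It follows that
$$|\widehat{\kappa_pg}|\ls\frac{|\hat g|}{\Xi q},\qquad|\widehat{\nab_p\Phi}|\ls\frac{|\widehat{\rd\tphi}|}{p_0\Xi q^2},\qquad|\widehat{\mathcal R}|\ls\frac{|\widehat{\tphi}|}{w^3\Xi^2q^2}.$$
For $m>1$, integrating first in $\theta$ gives
$$\int_{\R^2}\frac{dp}{q^m\varpi}\ls\int_1^\infty\min\{p_0,\tau^{-1}\}^{m-1}\frac{p_0\,dp_0}{\varpi(p_0)}\ls
\begin{cases}Y\tau^{1-m},&\varpi=\varpi_Y,\\ \tau^{c-m-1},&\varpi=p_0^c,\ 2<c<m+1,\\ \log(2/\tau),&\varpi=p_0^{m+1}.\end{cases}$$
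By \eqref{ext}, $\|\Xi^s\widehat{\rd\tphi}\|_{L^2_\xi}+\lam\|\Xi^s\widehat{\tphi}\|_{L^2_\xi}\ls\lam^s$ for $|s|\leq1$. We now apply Plancherel's theorem.

The logarithmic case, with $m=2$ and $m=4$, gives \eqref{a1} and the first bounds in \eqref{a2} and \eqref{a3}. Here we use
$$\Xi^{-1}\log^{\frac12}(2w\Xi)\la(w_0^{-1}+|\xi|)^{-1}+\lam^{-2},$$
which is seen by treating $\Xi\leq\lam^3$ and $\Xi\geq\lam^3$ separately. The other four bounds are
\begin{align*}
\|\Phi\|_{\varpi_Y}&\ls(Yw)^{\frac12}\|\Xi^{-\frac12}\widehat{\rd\tphi}\|_{L^2_\xi}&&(m=2),\\
\|\nab_p\Phi\|_{p_0^{1/2}}&\ls w^{\frac54}\|\Xi^{\frac14}\widehat{\rd\tphi}\|_{L^2_\xi}&&(m=4,\ c=\tfrac52),\\
\|\mathcal R\|_{p_0^3}&\ls w^{-2}\|\Xi^{-1}\widehat{\tphi}\|_{L^2_\xi}&&(m=4,\ c=3),\\
\|\mathcal R\|_{\varpi_Y}&\ls Y^{\frac12}w^{-\frac32}\|\Xi^{-\frac12}\widehat{\tphi}\|_{L^2_\xi}&&(m=4).
\end{align*}
It remains to substitute $w=(\lam\vartheta)^{-1}$.
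\end{proof}

\subsection{The contribution of the wall}

\begin{lemma}\label{lem.bdry}
We have
$$\iint p_0^{-3}|\mathcal S|^2+\int_\Gamma p_0^{-3}|\Phi|^2\la\lam^{-\frac43}.$$
\end{lemma}

\begin{proof}
Let $\chi$ be a smooth function of $r/w_0$ which equals $1$ on $\Sigma_{2w_0}$ and is supported in $\Sigma_{3w_0}$. For a vector field $u$ and a function $g$,
\begin{equation}\label{star}
\|\chi\dv u\|_*\ls\|u\|_{L^2(\Sigma_{3w_0})},\qquad\|\chi g\|_*\ls w_0\|g\|_{L^2(\Sigma_{3w_0})}.
\end{equation}
In $\Omega$ we have $\mathcal S=\kappa_p(\chi G)$, by the support properties of $\kappa_p$ and $G$. Extend $a^{ik}$ in \eqref{G} by zero to $\Omega$. It is then Lipschitz, and $G=\rd_i(a^{ik}\rd_k\tphi)+O(|\nab\tphi|)$ in $\Sigma_{3w_0}$. By \eqref{star}, $\|\chi G\|_*\ls w_0$. Since $\|\chi G\|\ls\lam$, the bound for $\mathcal S$ follows from \eqref{a1}.

For the second term, we first claim that
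\begin{equation}\label{normal}
\int_0^T\|\chi\,\rd_n\rd\tphi\|_*^2\,dt\la w_0.
\end{equation}
For spatial derivatives, $\rd_n\rd_i\tphi=\rd_i\rd_n\tphi+O(|\nab\tphi|)$, and we use \eqref{star} and \eqref{rellich}. For the time derivative, let $\psi=\Delta_N^{-1}\rd_t\phi$, so that $\lam\psi$ is a bounded multiple of an element of $\cW_\lam$. Then $\rd_t\tphi=\rd_t^2\tpsi=\Delta\tpsi+\Box\tpsi$. Hence, in $\Sigma_{3w_0}$,
$$\rd_n\rd_t\tphi=\dv\big(\nab\rd_n\tpsi+n\,\Box\tpsi\big)+O(|\nab\tpsi|+|\nab^2\tpsi|).$$
Now \eqref{normal} follows from \eqref{star} and Lemma \ref{lem.wall} applied to $\lam\psi$.

Let $u$ be any of $\rd_t\tphi,\rd_1\tphi,\rd_2\tphi$. The trace inequality in the normal variable gives
$$\|\kappa_pu\|_{L^2(\rd\Omega)}^2\ls w_0^{-1}\|\kappa_pu\|^2+w_0\|\rd_n\kappa_pu\|_{L^2(\Sigma_{w_0})}^2.$$
In $\Sigma_{w_0}$ we have $\rd_n\kappa_pu=\kappa_p(\chi\rd_nu)+[n,\kappa_p]\cdot\nab u$. The commutator has $L^2$ norm $\ls w^2\|\nab u\|\ls w_0^2\lam$, uniformly in $p$, because $n$ is Lipschitz and the kernel has mass $\ls w$ and radius $w$. We integrate against $p_0^{-3}dp\,dt$ and use \eqref{a1}, \eqref{ext} and \eqref{normal}:
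$$\int_\Gamma p_0^{-3}|\Phi|^2\la w_0^{-1}\lam^{-2}+w_0(w_0+w_0^4\lam^2)=3\lam^{-\frac43}.\qedhere$$
\end{proof}

\subsection{Proof of Proposition \ref{prop.dec}}
We use the Cauchy-Schwarz inequality and $f^2\leq Af$ throughout. By \eqref{a2} and \eqref{m1},
$$\|Q(t)\|\la Y\lam^{-1},\qquad\|Q(t)\|\ls\lam^{-1}(Y/\vartheta)^{\frac12}.$$
The second bound and \eqref{bern} give $\|Q\|_{L^\infty}\ls(Y/\vartheta)^{1/2}$. At $t=0$ the third moment is $\ls1$, so $\|Q(0)\|\la\lam^{-1}$. Also $\|P_\lam F(0)\|\ls\lam^{-1}\|\cA F_0\|$. This bounds $W(0)$.

Next, the bound on the kernel of $\kappa_p$, \eqref{m1} and Lemma \ref{lem.mult} yield
$$|\langle Q(t),U(t)H\rangle|\ls wY^2\|\cJ P_\lam U(t)H\|_{L^1(\Omega)}\la wY^2\|U(t)H\|_{L^1(\Omega)}.$$
By duality, $\|Q\|_{L^\infty}\la Y^2w$. This completes \eqref{Q.bd}.

We turn to the four terms in \eqref{increment}. Apply the Cauchy-Schwarz inequality at each fixed time, with one of the weights $\varpi$. Each term is then at most $\int_a^b\alpha(t)\gamma(t)\,dt$, where $\alpha$ is a weighted $L^2$ norm of $f$, $f|K|$ or $f\,v\cdot\nu$, and does not depend on $H$. Proposition \ref{prop.mom} and Lemmas \ref{lem.avg} and \ref{lem.bdry} give the following bounds, uniformly for $\|H\|\leq1$ and up to a factor $\la1$:
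$$\begin{array}{c|c|c|c}
\mbox{term}&\varpi&\|\alpha\|_{L^2(0,T)}&\|\gamma\|_{L^2(0,T)}\\ \hline
f\mathcal R&\varpi_Y&1&Y^{1/2}\vartheta^{3/2}\\
f\mathcal R&p_0^3&Y&\vartheta^2\\
fK\cdot\nab_p\Phi&p_0^{1/2}&Y&\lam^{-1}\vartheta^{-5/4}\\
fK\cdot\nab_p\Phi&p_0^3&Y^2&\lam^{-1}\\
f\mathcal S&p_0^3&Y&\lam^{-2/3}\\
f\,\Phi\,v\cdot\nu&p_0^3&Y&\lam^{-2/3}
\end{array}$$
For each of the four terms choose the better row, and define
$$\Theta(t)=4\sum_{\rm terms}\Big(\sup_{\|H\|\leq1}\|\gamma\|^2_{L^2(0,T)}\Big)\int_0^t\alpha^2\,ds.$$
Then $\|W(b)-W(a)\|^2\leq\Theta(b)-\Theta(a)$, and \eqref{Theta.bd} holds.\qed

\section{Global existence}\label{sec.glob}

\subsection{Bounds along the characteristics}

\begin{proposition}\label{prop.close}
We have $Y+\cN(F)\ls1$, and $\|F(t)\|_{H^s}\ls_s1$ for $t\in[0,T]$ and $s<\frac23$. The constants grow at most polynomially in $T$.
\end{proposition}

\begin{proof}
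We use the decomposition \eqref{hodge}. The series $\sum_\lam P_\lam F$ converges uniformly, since $\cA F$ is bounded and so $\|P_\lam F\|_{L^\infty}\la\lam^{-1}\|\cA F\|_{L^\infty}$ by Lemma \ref{lem.mult}.

The semigroup $e^{\delta\Delta_D}$ is a contraction on $L^{5/2}$. By \eqref{cons}, elliptic regularity, \eqref{interp} and \eqref{m1},
\begin{equation}\label{static}
\|\nab\varphi\|_{L^\infty}\ls\|\nab\varphi\|_{W^{1,5/2}}\ls\|\rho\|_{L^{5/2}}\ls Y^{\frac45}.
\end{equation}
By \eqref{cons} and \eqref{bern}, the field $F^{\rm h}$ and the frequencies $\lam\leq\max\{\lam_0,Y^{1/2}\}$ together contribute $\ls Y^{1/2}$ in $L^\infty$. For the other frequencies, Propositions \ref{prop.dec} and \ref{prop.var} give
$$\cN(P_\lam F)\la\sup_t\|Q(t)\|_{L^\infty}+\lam^{\frac58}\big(\lam^{-1}+\Theta(T)^{\frac12}\big).$$

If $Y^{1/2}\leq\lam\leq Y^{11/4}$, we choose $w=Y^{-1/10}\lam^{-2/3}$, so that $\vartheta=Y^{1/10}\lam^{-1/3}\leq1$. Taking the first entry in each minimum in \eqref{Q.bd} and \eqref{Theta.bd}, we get
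\begin{align*}
\cN(P_\lam F)&\la Y^{\frac9{20}}\lam^{\frac16}+Y\lam^{-\frac1{24}}+Y^{\frac{13}{20}}\lam^{\frac18}+Y^{\frac78}\lam^{\frac1{24}}\\
&\leq Y^{\frac{109}{120}}+Y^{\frac{47}{48}}+Y^{\frac{159}{160}}+Y^{\frac{95}{96}}.
\end{align*}

If $\lam>Y^{11/4}$, we choose $w=\lam^{-2/3}$, so that $\vartheta=\lam^{-1/3}$. Taking the second entry in each minimum, we get
\begin{equation}\label{high}
\cN(P_\lam F)\la Y\lam^{-\frac1{24}}+Y^2\lam^{-\frac38},\qquad\|P_\lam F(t)\|\la Y\lam^{-\frac23}+Y^2\lam^{-1}.
\end{equation}
The first bound decays geometrically in the dyadic parameter $\lam$, and at $\lam=Y^{11/4}$ it equals $Y^{85/96}+Y^{31/32}$.

We fix $\epsilon$ small and sum over $\lam$. With \eqref{Y.N}, this gives
$$Y\leq3+\cN(F)\ls Y^{\frac{199}{200}}.$$
Since $Y$ is finite, $Y+\cN(F)\ls1$. The $H^s$ bound follows from \eqref{static}, \eqref{high}, \eqref{cons} and \eqref{bern}.
\end{proof}

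\subsection{Conclusion of the proof}
By \eqref{p0} and Proposition \ref{prop.close} with $T=t$, almost every characteristic obeys
$$|p_0(t)-p_0(0)|\leq R(t)=C(1+t)^k.$$
As $f$ is transported by a measure preserving flow, (1) and (2) follow. For $\delta=h=0$, this completes the proof of Theorem \ref{thm.apriori}.

To prove Theorem \ref{thm.main}, we let $\delta\to0$ in the approximate solutions $(f^\delta,F^\delta)$. On each interval $[0,T]$, they obey (1) and (2) for small $\delta$, uniformly. In particular $f^\delta\ls p_0^{-N_0}$, so $\rho^\delta$ and $j^\delta$ are bounded. The fields $F^\delta$ are bounded in $L^\infty_tH^s$ for $s<\frac23$, and $\rd_tF^\delta$ is bounded in $L^\infty_tH^{-1}$.

By the Arzel\`a-Ascoli theorem and a diagonal argument, a subsequence satisfies, for every $T$,
$$F^\delta\to F\ \mbox{ in }C([0,T];L^2),\qquad f^\delta\rightharpoonup f\ \mbox{ weakly-* in }L^\infty.$$
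The delayed fields have the same limit. The densities $\rho^\delta$ and $j^\delta$ converge weakly to those of $f$, and $\cJ_\delta\to I$ strongly. We can therefore pass to the limit in \eqref{approx}, in Gauss's law, and in \eqref{green}, whose boundary term vanishes for the test functions of \eqref{weak}. So $(f,F)$ is a global weak solution. We take $f$ to be weakly continuous in time, as \eqref{weak} allows. The bounds (1), (2) and (3) are preserved in the limit.

Finally, since $j\in L^\infty_tL^2_x$ locally in time, Duhamel's formula gives $\frac d{dt}\frac12\|F\|^2=-\langle j,E\rangle$. Functions of $t$ and $p_0$ alone obey the reflection condition. Testing \eqref{weak} with truncations of $p_0$, and using $f\ls p_0^{-N_0}$, we get $\frac d{dt}\int p_0f=\langle j,E\rangle$. This proves (4) and completes the proof of Theorem \ref{thm.main}.\qed

\begin{remark}\label{rem.abs}
Suppose that the wall absorbs particles, so that $f=0$ on $\rd\Omega$ for $v\cdot\nu<0$, and the test functions in \eqref{weak} vanish on $\rd\Omega$ for $v\cdot\nu>0$. We then stop each characteristic at its first impact. Formula \eqref{green} is unchanged, absorption can only remove mass and energy, and \eqref{m3} follows directly from $M_3\ls Y^2$. The rest of the proof is the same. Theorem \ref{thm.main} therefore holds in this case too, with (4) replaced by the statement that the energy never exceeds its initial value.
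\end{remark}

\end{document}
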